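\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ep}{\hbox{ }\hfill$\Box$}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{Step #1.} #2.}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the approximation error bound\\
for the deep backward multistep scheme}
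\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The deep backward multistep scheme (MDBDP) of Germain, Pham, Warin (SIAM J. Sci.
Comput. 44, 2022) solves a semilinear parabolic PDE through a sequence of nonlinear
least squares problems. We give a short proof of their bound on its approximation
error. One orthogonal projection is used twice. It first shows that the minimized
loss is, up to an additive constant, the residual of the scheme. It then yields a
single recursion that controls both components of the error by this residual. No
convergence theorem for time discretizations of backward stochastic differential
equations (BSDEs) is used, and the stability constant does not depend on the
dimension. One further comparison of losses sharpens the bound: the sum over time
of the best approximation errors for the solution can be replaced by their maximum.
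\end{abstract}

\section{Introduction}

We are interested in the semilinear partial differential equation (PDE)
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u+\mu\cdot D_xu+\frac12\Tr(\sigma\sigma^{\top}D_x^2u)
   = f(\cdot,\cdot,u,\sigma^{\top}D_xu) & \text{on } [0,T)\times\R^d,\\
u(T,\cdot)=g & \text{on } \R^d,
\end{cases}
\end{equation}
where the drift $\mu(t,x)$ is a vector of $\R^d$, the diffusion coefficient
$\sigma(t,x)$ is a $d\times d$ matrix, and $f$ and $g$ are real-valued.

When $d$ is large, one usually solves the associated BSDE \cite{PP90}, whose time
discretization was analyzed in \cite{Zha04,BT04}. Neural networks were combined with
this representation in \cite{HJE18}, through one global optimization problem, and in
\cite{HPW20}, through one problem per date. Germain, Pham and Warin \cite{GPW22}
merged the latter method with the multistep idea of \cite{BD07,GT16}. Their main
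result, \cite[Theorem 3.1]{GPW22}, bounds the error of the resulting MDBDP scheme by
the time discretization error plus the sum of the best approximation errors. This
gains a factor $N$, the number of time steps, over the bound of \cite{HPW20}.

The proof in \cite{GPW22} passes from the BSDE to the networks through three
intermediate processes. The first is the implicit Euler scheme, whose convergence is
imported from \cite{Zha04}. The loss is rewritten by martingale representation and
estimated from above and from below. The first component of the error is then
handled by a Gronwall argument, and the second by a separate summation argument.
The analysis of a variant of the scheme in \cite{BG23} uses the same three
processes. The recent work \cite{HJX26}, on higher order schemes, also treats a
time-discrete BSDE first and the networks afterwards.

In this paper we compare the BSDE with the networks through only one of these
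processes, and two observations carry the proof. First, the part of the loss that
depends on the networks is, at the minimizer, \emph{equal} to their distance from
this process. So no lower bound on the loss is needed. Second, the exact solution of
the BSDE has an explicit projection on the space in which the loss is minimized.
Bessel's inequality therefore compares it with the same process, for both components
at once. So the Euler scheme for the BSDE, its convergence theorem and the separate
argument for the second component all drop out. Beyond the existence of the
solution, we only use It\^o's isometry and the strong error of the forward Euler
scheme, whose proof we recall.

The tools are classical. The process that we keep is the one denoted by
$\hat V^{(1)}$ in \cite{GPW22}. Splitting off a constant from the loss is done in
\cite{HPW20,GPW22}. One-step estimates based on Young's inequality go back to
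\cite{Zha04,BT04}, and \cite{HPW20} applies them directly to the exact solution for
a one-step scheme. The least squares view of a backward step appears in
\cite{GLW05}. The corresponding dimension-free Bessel inequality is standard, and is
used for a one-step deep scheme in \cite{WW26}. Our stability estimate is a relative
of those of \cite{GT16} and of the a posteriori estimates of \cite{BS13}. Our
contribution is the shorter route, together with the sharper bound of
Proposition~\ref{prop}.

Section~\ref{sec:scheme} recalls the scheme, Section~\ref{sec:conv} states the
results, and Section~\ref{sec:proof} proves them.

\section{The BSDE and the Multistep Scheme}\label{sec:scheme}

\subsection{Probabilistic Representation}

Let $W$ be a $d$-dimensional Brownian motion, $\Xc_0$ an independent random vector,
and $(\Fc_t)$ the augmented filtration that they generate. The forward-backward
system associated with \eqref{PDE} is
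\begin{align}
\Xc_t&=\Xc_0+\int_0^t\mu(s,\Xc_s)\,\di s+\int_0^t\sigma(s,\Xc_s)\,\di W_s,
\label{SDE}\\
Y_t&=g(\Xc_T)-\int_t^Tf(s,\Xc_s,Y_s,Z_s)\,\di s-\int_t^TZ_s\cdot\di W_s.
\label{BSDE}
\end{align}
Fix a grid $\pi=\{0=t_0<\dots<t_N=T\}$. We write $\Delta t_i=t_{i+1}-t_i$,
$|\pi|=\max_i\Delta t_i$, $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ and
$\E_i=\E[\,\cdot\,|\Fc_{t_i}]$. The Euclidean norm is $|\cdot|$, and
$\|\xi\|=(\E|\xi|^2)^{1/2}$. The forward Euler scheme is
\[
X_0=\Xc_0,\qquad X_{i+1}=X_i+\mu(t_i,X_i)\Delta t_i+\sigma(t_i,X_i)\Delta W_i,
\]
and we abbreviate $f_i(y,z)=f(t_i,X_i,y,z)$.

\subsection{Deep Backward Multistep Scheme (MDBDP)}

For $i<N$, let $\Nc_i$ and $\Nc_i'$ be classes of functions on $\R^d$, with values
in $\R$ and $\R^d$ respectively, that are square-integrable under the law of $X_i$.
Networks with Lipschitz activation functions are an example. No other structure is
required.

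Set $\widehat\Uc_N=g$. For $i=N-1,\dots,0$, the scheme selects a minimizer
$(\widehat\Uc_i,\widehat\Zc_i)$ over $\Nc_i\times\Nc_i'$ of
\begin{equation}\label{loss}
\begin{split}
J_i(\Uc,\Zc)=\Big\|S_{i+1}-\sum_{j=i+1}^{N-1}Q_j\cdot\Delta W_j-\Uc(X_i)
 -f_i\big(\Uc(X_i),\Zc(X_i)\big)\Delta t_i-\Zc(X_i)\cdot\Delta W_i\Big\|^2,
\end{split}
\end{equation}
where
\[
U_j=\widehat\Uc_j(X_j),\qquad Q_j=\widehat\Zc_j(X_j),\qquad
S_k=g(X_N)-\sum_{j=k}^{N-1}f_j(U_j,Q_j)\Delta t_j .
\]
As in \cite{GPW22}, the minimum is taken to be attained (see also
Remark~\ref{rem:opt}). The error of the scheme is
\[
\Ec(\pi)=\max_{0\le i\le N}\|Y_{t_i}-U_i\|^2
 +\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|Z_s-Q_i\|^2\,\di s .
\]

\section{Convergence Analysis}\label{sec:conv}

\begin{Assumption}\label{H}
All coefficients are measurable, and:
\begin{itemize}
\item[(i)] $\Xc_0$ is square-integrable.
\item[(ii)] $\mu$ and $\sigma$ are Lipschitz in $x$, uniformly in $t$, and
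$\mu(\cdot,0)$, $\sigma(\cdot,0)$ are bounded.
\item[(iii)] For some $L\ge1$ and all values of the arguments,
\[
|f(t,x,y,z)-f(t',x',y',z')|\le L\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big).
\]
\item[(iv)] $g$ has at most linear growth.
\end{itemize}
\end{Assumption}

Under this assumption, \eqref{SDE}--\eqref{BSDE} has a unique adapted solution with
$\E[\sup_t|\Xc_t|^2+\sup_t|Y_t|^2+\int_0^T|Z_t|^2\di t]<\infty$, see
\cite{PP90} and \cite[Chapters 3 and 4]{Zha17}. In particular
\[
\Lambda:=\int_0^T\big(\|f(s,\Xc_s,Y_s,Z_s)\|^2+\|Z_s\|^2\big)\,\di s<\infty .
\]
With $\bar Z_i=\frac1{\Delta t_i}\E_i\big[\int_{t_i}^{t_{i+1}}Z_s\,\di s\big]$, the
time discretization is measured by
\[
\eps^X(\pi)=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|\Xc_s-X_i\|^2\,\di s,\qquad
\eps^Z(\pi)=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|Z_s-\bar Z_i\|^2\,\di s .
\]
For $L|\pi|<1$ and $i<N$, define
\begin{equation}\label{targets}
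\zeta_i=\frac{1}{\Delta t_i}\E_i[S_{i+1}\Delta W_i],\qquad
V_i=\E_i[S_{i+1}]-f_i(V_i,\zeta_i)\Delta t_i ,
\end{equation}
where $V_i$ is the fixed point of a contraction of $L^2(\Fc_{t_i})$. By the Markov
property, $V_i$ and $\zeta_i$ are functions of $X_i$. Their best approximation
errors are
\[
\eps_i^y=\inf_{\Uc\in\Nc_i}\|V_i-\Uc(X_i)\|^2,\qquad
\eps_i^z=\inf_{\Zc\in\Nc_i'}\|\zeta_i-\Zc(X_i)\|^2 .
\]
These are the quantities $\eps_i^{1,y}$ and $\eps_i^{1,z}$ of \cite{GPW22}.

\begin{Theorem}[Approximation error of MDBDP]\label{main}
Let Assumption~\ref{H} hold, and let $|\pi|\le 1/(20L^2)$. Then, with
$C_0=64\,e^{21L^2T}$,
\begin{equation}\label{bound1}
\Ec(\pi)\le C_0\Big(\|g(\Xc_T)-g(X_N)\|^2+(T+\Lambda)|\pi|+\eps^X(\pi)+\eps^Z(\pi)
 +\sum_{i=0}^{N-1}(\eps_i^y+\Delta t_i\,\eps_i^z)\Big).
\end{equation}
Suppose also that, for some constant $c$ and all $t,s,x$,
\begin{equation}\label{holder}
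|\mu(t,x)-\mu(s,x)|+|\sigma(t,x)-\sigma(s,x)|\le c\,(1+|x|)\,|t-s|^{1/2}.
\end{equation}
Then, for a constant $C$ depending only on the data $\mu,\sigma,f,g,d,T,\Xc_0$,
\begin{equation}\label{bound2}
\Ec(\pi)\le C\Big(\|g(\Xc_T)-g(X_N)\|^2+|\pi|+\eps^Z(\pi)
 +\sum_{i=0}^{N-1}(\eps_i^y+\Delta t_i\,\eps_i^z)\Big).
\end{equation}
\end{Theorem}

\begin{Remark}
Inequality \eqref{bound2} is \cite[Theorem 3.1]{GPW22}. We have made explicit two
points that are tacit there, where they enter through the estimate quoted from
\cite{Zha04}: the regularity of $\mu,\sigma$ in time, and the dependence of $C$ on
$\Xc_0$. Neither can be omitted. Take $d=T=1$, $\sigma=0$, $g=0$, $f(t,x,y,z)=x$,
$t_i=i/N$, a deterministic $\Xc_0$, and the classes of constant functions. The
right-hand side of \eqref{bound2} is then $C/N$, while
$U_0-Y_0=\int_0^1\Xc_s\,\di s-\frac1N\sum_{j<N}X_j$.
\begin{itemize}
\item If $\mu(t,x)=\mathbf 1_{\mathbb Q}(t)$ and $\Xc_0=0$, then
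$|U_0-Y_0|=\frac{N-1}{2N}$, which does not tend to $0$.
\item If $\mu(t,x)=x$, then $U_0-Y_0=\Xc_0\big(e-(1+\frac1N)^N\big)$, which on a
given grid is unbounded in $\Xc_0$.
\end{itemize}
Inequality \eqref{bound1} needs no regularity of $\mu,\sigma$ in time. Neither
inequality needs the condition $|\pi|=O(1/N)$ imposed in \cite{GPW22}. \ep
\end{Remark}

For linear regression, the multistep error bound of \cite{GT16} involves the average
of the local errors instead of their sum. The next result is of the same kind for
the joint nonlinear minimization \eqref{loss}. It is not needed for
Theorem~\ref{main}.

\begin{Proposition}[Sharper dependence on the classes $\Nc_i$]\label{prop}
In Theorem~\ref{main}, the sum $\sum_i(\eps_i^y+\Delta t_i\,\eps_i^z)$ may be
replaced in both bounds by
\[
\max_{0\le i<N}\eps_i^y+\sum_{i=0}^{N-1}\Delta t_i\,\eps_i^z ,
\]
after multiplying $C_0$ and $C$ by a factor that depends only on $L$ and $T$.
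\end{Proposition}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{main}}

Let $H_i$ be the space of variables $y+z\cdot\Delta W_i$, where $y$ and $z$ are
square-integrable and $\Fc_{t_i}$-measurable. Since $\Delta W_i$ is independent of
$\Fc_{t_i}$, centered, and has covariance $\Delta t_iI_d$, the norm of $H_i$ and the
orthogonal projection $\Pi_i$ of $L^2$ onto $H_i$ are given by
\begin{equation}\label{proj}
\|y+z\cdot\Delta W_i\|^2=\|y\|^2+\Delta t_i\|z\|^2,\qquad
\Pi_iR=\E_i[R]+\frac{\E_i[R\,\Delta W_i]}{\Delta t_i}\cdot\Delta W_i .
\end{equation}
Our only auxiliary process is $A_i=\E_i[S_i]$. Thus $A_N=U_N=g(X_N)$ and
$A_i=\E_i[S_{i+1}]-f_i(U_i,Q_i)\Delta t_i$. When $i<N$ is fixed, we write
$h=\Delta t_i$.

\step{1}{The minimized loss is the residual}
The variables $Q_j\cdot\Delta W_j$ with $j>i$ are orthogonal to $H_i$. Hence
$M=S_{i+1}-\sum_{j>i}Q_j\cdot\Delta W_j$ has projection
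$\Pi_iM=\E_i[S_{i+1}]+\zeta_i\cdot\Delta W_i$. The loss \eqref{loss} is the squared
distance from $M$ to an element of $H_i$. So, with $y=\Uc(X_i)$ and $z=\Zc(X_i)$,
Pythagoras' theorem gives $J_i(\Uc,\Zc)=\|M-\Pi_iM\|^2+\Phi_i(y,z)$, where
\[
\Phi_i(y,z)=\big\|\E_i[S_{i+1}]-y-hf_i(y,z)\big\|^2+h\|\zeta_i-z\|^2 .
\]
Therefore $(U_i,Q_i)$ minimizes $\Phi_i$ among such pairs. By \eqref{targets} and
the Lipschitz property,
\[
\Phi_i(y,z)\le\big((1+Lh)\|V_i-y\|+Lh\|\zeta_i-z\|\big)^2+h\|\zeta_i-z\|^2
\le3\big(\|V_i-y\|^2+h\|\zeta_i-z\|^2\big),
\]
because $Lh\le L^2h\le1/20$. Taking the infimum over the classes, we obtain
\begin{equation}\label{residual}
\|A_i-U_i\|^2+h\|\zeta_i-Q_i\|^2=\Phi_i(U_i,Q_i)\le3(\eps_i^y+h\,\eps_i^z).
\end{equation}

\step{2}{One recursion for both components}
We shall bound the errors $a_i$, $b_i$ by the residual $\rho_i$ and the consistency
error $\tau_i$, defined as
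\begin{align*}
a_i&=\|Y_{t_i}-A_i\|^2, &
\rho_i&=h\big(\|A_i-U_i\|^2+\|\zeta_i-Q_i\|^2\big),\\
b_i&=h\|\bar Z_i-\zeta_i\|^2, &
\tau_i&=\frac1{L^2}\int_{t_i}^{t_{i+1}}
   \big\|f(s,\Xc_s,Y_s,Z_s)-f_i(Y_{t_i},\bar Z_i)\big\|^2\,\di s .
\end{align*}
Let $D_s=f(s,\Xc_s,Y_s,Z_s)-f_i(U_i,Q_i)$. By \eqref{BSDE},
\[
Y_{t_{i+1}}-A_{i+1}-\int_{t_i}^{t_{i+1}}D_s\,\di s
=\Big(Y_{t_i}+\int_{t_i}^{t_{i+1}}Z_s\cdot\di W_s\Big)
 -\big(A_{i+1}-hf_i(U_i,Q_i)\big).
\]
By \eqref{proj}, the first bracket on the right has projection
$Y_{t_i}+\bar Z_i\cdot\Delta W_i$ (It\^o's isometry), and the second has projection
$A_i+\zeta_i\cdot\Delta W_i$ (tower property). A projection does not increase the
norm. With $\lambda=20L^2$, Young's and the Cauchy--Schwarz inequalities then give
\begin{equation}\label{bessel}
a_i+b_i\le\Big\|Y_{t_{i+1}}-A_{i+1}-\int_{t_i}^{t_{i+1}}D_s\,\di s\Big\|^2
\le(1+\lambda h)\,a_{i+1}
 +\Big(h+\frac1\lambda\Big)\int_{t_i}^{t_{i+1}}\|D_s\|^2\,\di s .
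\end{equation}
Next,
\[
|D_s|\le\big|f(s,\Xc_s,Y_s,Z_s)-f_i(Y_{t_i},\bar Z_i)\big|
 +L\big(|Y_{t_i}-A_i|+|\bar Z_i-\zeta_i|+|A_i-U_i|+|\zeta_i-Q_i|\big),
\]
so the last integral in \eqref{bessel} is at most $5L^2(\tau_i+ha_i+b_i+\rho_i)$.
Since $h+1/\lambda\le1/(10L^2)$, we get
\[
\big(1-\tfrac h2\big)a_i+\tfrac12b_i\le(1+\lambda h)\,a_{i+1}+\tfrac12(\tau_i+\rho_i).
\]
Divide by $1-h/2$, and note that $1\le(1-h/2)^{-1}\le e^h\le2$. It follows that
$G_i=a_i+\frac12\sum_{j=i}^{N-1}b_j$ satisfies
$G_i\le e^{(\lambda+1)h}G_{i+1}+\tau_i+\rho_i$. By iteration, with $K=e^{21L^2T}$,
\begin{equation}\label{stab}
a_i+\frac12\sum_{j=i}^{N-1}b_j\le K\Big(a_N+\sum_{j=0}^{N-1}(\tau_j+\rho_j)\Big),
\qquad 0\le i\le N .
\end{equation}

\step{3}{Conclusion}
Write $Y_{t_i}-U_i=(Y_{t_i}-A_i)+(A_i-U_i)$ and
$Z_s-Q_i=(Z_s-\bar Z_i)+(\bar Z_i-\zeta_i)+(\zeta_i-Q_i)$. Then \eqref{stab} yields
\begin{equation}\label{total}
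\Ec(\pi)\le8K\Big(a_N+\sum_i\tau_i\Big)+3\eps^Z(\pi)
 +(8K+3)\sum_i\rho_i+2\max_i\|A_i-U_i\|^2 .
\end{equation}
Here $a_N=\|g(\Xc_T)-g(X_N)\|^2$. By \eqref{residual}, both $\sum_i\rho_i$ and
$\max_i\|A_i-U_i\|^2$ are at most $3\sum_i(\eps_i^y+\Delta t_i\,\eps_i^z)$. For
$s\in[t_i,t_{i+1}]$, equation \eqref{BSDE} gives
$\|Y_s-Y_{t_i}\|^2\le2\int_{t_i}^{t_{i+1}}(\|f(r,\Xc_r,Y_r,Z_r)\|^2+\|Z_r\|^2)\,\di r$.
Hence, by Assumption~\ref{H}(iii),
\[
\sum_i\tau_i\le4\big(T|\pi|+\eps^X(\pi)+2\Lambda|\pi|+\eps^Z(\pi)\big).
\]
Substituting these bounds in \eqref{total} proves \eqref{bound1}.

Finally, \eqref{bound2} follows from the classical estimate $\eps^X(\pi)\le C|\pi|$
under \eqref{holder}. To recall it, put $m(s)=\|\Xc_s-X_i\|^2$ for
$s\in[t_i,t_{i+1})$. Subtracting the Euler scheme from \eqref{SDE} and using
$\sup_t\|\Xc_t\|<\infty$ gives $m(s)\le C|\pi|+C\int_0^sm(r)\,\di r$, and Gronwall's
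lemma applies. \ep

\begin{Remark}\label{rem:opt}
Minimality was used only in \eqref{residual}. If $J_i$ is minimized only up to an
error $\eta_i$, the right-hand side of \eqref{residual} increases by $\eta_i$.
Theorem~\ref{main} then holds with $\sum_i\eta_i$ added inside the brackets. \ep
\end{Remark}

\subsection{Proof of Proposition~\ref{prop}}

Fix $i<N$ and $z=\Zc(X_i)$ with $\Zc\in\Nc_i'$. Set
\[
\alpha=\|A_i-U_i\|,\qquad \beta=\|\zeta_i-Q_i\|,\qquad
\gamma=\|\zeta_i-z\|,\qquad w=\|Q_i-z\|\le\beta+\gamma .
\]
We test minimality against the pair $(U_i,z)$, which changes only the second
network:
\[
\alpha^2+h\beta^2=\Phi_i(U_i,Q_i)\le\Phi_i(U_i,z)\le(\alpha+Lhw)^2+h\gamma^2 .
\]
The term $\alpha^2$ cancels. After division by $h$,
\[
\beta^2\le2L\alpha w+L^2hw^2+\gamma^2
\le8L^2\alpha^2+\tfrac14w^2+\gamma^2
\le8L^2\alpha^2+\tfrac12\beta^2+\tfrac32\gamma^2 .
\]
Taking the infimum over $\Zc$ gives $\beta^2\le16L^2\alpha^2+3\eps_i^z$. Since
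$\alpha^2\le3(\eps_i^y+h\eps_i^z)$ by \eqref{residual}, and $L^2h\le1/20$,
\[
\rho_i=h(\alpha^2+\beta^2)\le h\big(17L^2\alpha^2+3\eps_i^z\big)
\le h\big(51L^2\eps_i^y+6\eps_i^z\big).
\]
Consequently
\[
\sum_i\rho_i\le51L^2T\max_i\eps_i^y+6\sum_i\Delta t_i\,\eps_i^z,\qquad
\max_i\|A_i-U_i\|^2\le3\max_i\eps_i^y+3\sum_i\Delta t_i\,\eps_i^z .
\]
We insert these two bounds in \eqref{total} and finish as in Step 3. \ep

\end{document}
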